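\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[width=15cm,height=8.5in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hh}{\mathscr{H}}
\newcommand{\ff}{\mathscr{F}}
\newcommand{\kk}{\mathscr{K}}
\newcommand{\bb}{\mathscr{B}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\test}{\mathscr{T}}
\newcommand{\hbd}{\hh_{\rm bd}}
\newcommand{\hfin}{\hh_{\rm fin}}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\pf}{P_{\rm f}}
\newcommand{\supp}{\operatorname{supp}}

\title{Asymptotic Completeness of the Nelson Hamiltonian in High Dimensions
through Conservation of Angular Momentum}
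\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the translation invariant Nelson Hamiltonian of one particle with a
smooth ultraviolet cutoff, for massive bosons or for massless bosons with an
infrared cutoff. We prove asymptotic completeness on the whole Hilbert space in
every space dimension $d\ge50$. The coupling constant, the energy, the total
momentum and the number of bosons are unrestricted, and nothing is assumed about
the mass shells. Also, we show that for almost every total momentum there is no
singular continuous spectrum. The physical case $d=3$ is not covered.
\end{abstract}

\section{Introduction}

The subject of this paper is the long time behaviour of the Nelson model of a
spinless particle which moves freely in $\RR^d$ and is coupled to a scalar boson
field. Its Hamiltonian is
\begin{equation}\label{ham}
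H=K(-i\nabla_x)\otimes\one+\one\otimes\hf+H_{\rm I}
\qquad\text{on}\qquad \hh=L^2(\RR^d)\otimes\ff ,
\end{equation}
where $\ff$ is the symmetric Fock space over $L^2(\RR^d)$. We write $\one_\ff$
for the Fock vacuum, $N$ for the boson number operator, and
$a(f)=\int\overline{f(k)}a(k)\,dk$ and $a^*(f)=a(f)^*$ for the annihilation and
creation operators. Scalar products are antilinear in the first argument.

The kinetic energy $K$ is a radial function, for instance $|p|^2/2$ or
$\sqrt{|p|^2+1}$. The energy and the momentum of the field are
\[
\hf=\int\omega(k)a^*(k)a(k)\,dk,\qquad \pf=\int k\,a^*(k)a(k)\,dk,\qquad
\omega(k)=\sqrt{|k|^2+\nu^2},
\]
with boson mass $\nu\ge0$. The interaction is
\[
H_{\rm I}=\int v(k)\big(\e^{ik\cdot x}a(k)+\e^{-ik\cdot x}a^*(k)\big)\,dk,
\qquad v=g\,\widehat\varrho/\sqrt{2\omega},
\]
where $g\in\RR$ is the coupling constant and $\widehat\varrho$ is a cutoff
function.

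The total momentum $P=-i\nabla_x+\pf$ is conserved. Conjugation by
$\e^{ix\cdot\pf}$ \cite{llp53}, followed by a Fourier transform in $x$, turns
$H$ into the direct integral over $q\in\RR^d$ of the operators
\[
H(q)=K(q-\pf)+\hf+a(v)+a^*(v)
\]
on $\ff$. The states of the dressed particle form the subspace
\[
\hbd=\int^\oplus_{\RR^d}\ff_{\rm pp}(H(q))\,dq ,
\]
where $\ff_{\rm pp}(H(q))$ is the closed span of all eigenvectors of $H(q)$.
Asymptotic completeness is the statement that every state is, in the distant
past and future, a superposition of states made of a dressed particle and freely
moving bosons.

The construction of the model is well understood. In three dimensions the
ultraviolet cutoff was removed by Nelson \cite{nel64}, and through functional
integration by Gubinelli, Hiroshima and L\H{o}rinczi \cite{ghl14}, also when no
external potential confines the particles. The particle interpretation of the
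unconfined dynamics is much less understood. The scattering theory goes back to
Fr\"ohlich \cite{fro73,fro74}, but completeness at all energies has remained
open, even with cutoffs.

For $d\ge50$, any $g$, and $v$ as in Assumption \ref{ass} below, we obtain the
following results.
\begin{itemize}
\item[(1)] The wave operators $\Omega_\pm:\hbd\otimes\ff\to\hh$ are unitary
(Theorem \ref{main}).
\item[(2)] In a state which emits no radiation, the $n$-boson amplitudes lose
their memory at a rate which does not depend on $n$ (Proposition \ref{decay}).
\item[(3)] For almost every $q$ the operator $H(q)$ has no singular continuous
spectrum (Corollary \ref{nosc}).
\end{itemize}
We discuss these in turn.

\medskip\noindent
(1) For confined particles and massive bosons, completeness was proved by
Derezi\'nski and G\'erard \cite{dg99}, and without ultraviolet cutoff by Ammari
\cite{amm00}; see \cite{fgs02} for an atom below its ionization threshold. In
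these cases a boson which has moved far away does not come back. A free particle,
however, recoils, and may catch up with bosons which it emitted long before. One
has to exclude that this goes on forever.

The earlier results on the translation invariant model concern situations where
such recollisions are ruled out kinematically. Fr\"ohlich, Griesemer and Schlein
\cite{fgs04} treat massless bosons with an infrared cutoff in $d=3$, at small
coupling and at energies where the particle has less than one third of the speed
of light. G\'erard, M{\o}ller and Rasmussen \cite{gmr11} allow at most one boson.
The closest result to ours is due to Dybalski and M{\o}ller \cite{dm15}. Using
the Mourre estimate of \cite{mr13}, they prove completeness for massive bosons in
any dimension and at any coupling, but only below the two-boson threshold, and
they leave higher energies as an open problem. Theorem \ref{main} solves this
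problem in high dimensions.

The methods of $N$-body scattering \cite{ss87,gra90} rely on quadratic dispersion
relations. Here the dressed particle may have many mass shells, which may cross,
lie in the continuum, or have a velocity opposite to the momentum. Our proof uses
no information about them. In particular, $K$ need only be continuous.

\medskip\noindent
(2) We take $n$ bosons out of a state by means of annihilation operators, let
them move freely, and call what is left the remainder. By the pull-through
formula, the resulting amplitude changes only at a vertex, that is, when one of
the $n$ bosons is emitted or absorbed. We never expand the evolution of the
remainder, and use only that it commutes with translations and rotations.

Suppose that the remainder has little angular momentum about its own direction
of motion. Then after an emission the particle is spread over a large sphere, and
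it is unlikely to meet any of the $n$ bosons. There are two exceptions. The
momentum of the emitting system may be close to zero; this case is reduced to
smaller $n$. Or the particle may stay near the point of emission. In this case we
display one more vertex, and the only new possibility is that the paths of two
bosons nearly meet, which is again unlikely. Thus at most three vertices occur in
any estimate, whatever the value of $n$. This is why one dimension works for all
energies.

The asymptotic fields and their Fock property are taken from \cite{hk68,dg99},
and the pull-through formula has been a standard tool since \cite{fro73,fro74}.
Rotation invariance is also used, in a different way, in \cite{mr13,dm15}. The
ideas that successive collisions are improbable, and that high dimension
suppresses long memory, are familiar from the work of Faddeev \cite{fad65} and
from the lace expansion \cite{bs85}.

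\medskip\noindent
(3) For massive bosons, absence of singular continuous spectrum was known below
the two-boson threshold, for every $q$ \cite{mr13}. Usually it is a step towards
completeness. Here it is a consequence, and no Mourre estimate is needed.

\bigskip
We stress the limits of the result. We consider one particle, we keep the
ultraviolet cutoff, and we do not reach $d=3$. The number $50$ comes from a
convenient choice of exponents and is not optimal. However, we integrate over the
times of the vertices in absolute value, and for $d=3$ our bounds are not
integrable.

\bigskip\noindent
Section 2 contains the proof of asymptotic completeness, and Section 3 the
spectral consequence. Standard facts on asymptotic fields and a lemma on
representations of $SO(d)$ are proved in two appendices.

\section{Completeness by angular momentum estimates}
\subsection{Asymptotic fields and bound states}

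The following conditions are in force in the rest of the paper.

\begin{assumption}\label{ass}
The dimension is $d\ge50$. The function $K:\RR^d\to[0,\infty)$ is continuous,
radial and polynomially bounded. The function $v\in C_0^\infty(\RR^d)$ is real
and radial. If $\nu=0$, then $v$ vanishes near $k=0$.
\end{assumption}

By the Kato--Rellich theorem $H$ and $H(q)$ are self-adjoint and bounded below.
We fix $c$ with $H+c\ge1$. We also fix a bounded open ball or annulus
$D\supset\supp v$, centred at $0$, on which $\omega$ is bounded away from zero.
The subspace $\hh_D\subset\hh$ of states all of whose bosons have momenta in $D$
reduces $H$.

Put $\langle t\rangle=1+|t|$. We will often use the dispersive estimate for the
wave and Klein--Gordon equations,
\begin{equation}\label{disp}
\sup_{y\in\RR^d}\Big|\int\e^{ik\cdot y+it\omega(k)}F(k)\,dk\Big|
\le C_F\langle t\rangle^{-(d-1)/2}.
\end{equation}
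It holds for every $F\in C_0^\infty(\RR^d)$, provided that $F$ vanishes near $0$
if $\nu=0$.

Let $\test=C_0^\infty(\RR^d\setminus\{0\})$ and $f_t=\e^{-it\omega}f$, and let
$\hfin$ be the space of vectors with bounded spectral support for $H$. For
$f\in\test$ and $\xi\in\hfin$ the asymptotic fields are
\begin{equation}\label{asym}
a_\pm^\sharp(f)\xi=\lim_{t\to\pm\infty}\e^{itH}a^\sharp(f_t)\e^{-itH}\xi ,
\qquad a^\sharp=a,\ a^*.
\end{equation}
The space $\kk_\pm$ of asymptotic vacua is the closure of the set of
$\xi\in\hfin$ with $a_\pm(f)\xi=0$ for all $f\in\test$. The next facts are
standard \cite{hk68,dg99,fgs04}, and we recall their proof in Appendix
\ref{appa}.

\begin{proposition}\label{standard}
The limits \eqref{asym} exist, with error $O(|t|^{-(d-3)/2})$, and belong to
$\hfin$. The spaces $\kk_\pm$ reduce $P$ and $H$, and
$\hbd\subset\kk_\pm\subset\hh_D$. The formula
\[
\Omega_\pm\big(\xi\otimes a^*(f_1)\cdots a^*(f_n)\one_\ff\big)
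=a_\pm^*(f_1)\cdots a^*_\pm(f_n)\xi
\]
defines a unitary map $\kk_\pm\otimes\ff\to\hh$, which intertwines
$(P\otimes\one+\one\otimes\pf,\,H\otimes\one+\one\otimes\hf)$ with $(P,H)$.
Moreover, for every integer $r\ge0$,
\begin{equation}\label{number}
\|(N+1)^{r/2}\xi\|\le C_r\|(H+c)^r\xi\|,\qquad \xi\in\hh_D\cap{\rm Dom}(H^r).
\end{equation}
\end{proposition}

Our main theorem says that a state which emits no bosons is a state of the
dressed particle.

\begin{theorem}\label{main}
Under Assumption \ref{ass} we have $\kk_+=\kk_-=\hbd$. Hence the wave operators
$\Omega_\pm:\hbd\otimes\ff\to\hh$ and the scattering operator
$\Omega_+^*\Omega_-$ are unitary.
\end{theorem}

From now on we conjugate all operators by $\e^{ix\cdot\pf}$. Thus
$\hh=L^2(\RR^d;\ff)$, where $x$ is still the position of the particle and $\ff$
describes the bosons relative to the particle. The total momentum is now
$P=-i\nabla_x$, the Hamiltonian is $H(P)$, and the original annihilation
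operators become
\[
b(k)=\e^{-ik\cdot x}a(k).
\]
Operators on $\ff$ are regarded as operators on $\hh$.

\begin{lemma}\label{tight}
Let $\xi\in\hh$.
\begin{itemize}
\item[\rm(i)] If $\xi\in\hbd$ and the projections $Q_m$ on $\ff$ tend strongly to
$\one$, then $\sup_t\|(\one-Q_m)\e^{-itH}\xi\|\to0$.
\item[\rm(ii)] If for every $\varepsilon>0$ there is a compact operator $Q$ on
$\ff$ with $\sup_{t\ge0}\|(\one-Q)\e^{-itH}\xi\|\le\varepsilon$, then
$\xi\in\hbd$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) the orbit is precompact in almost every fibre, and dominated convergence
applies. For (ii) let $\xi_{\rm c}$ be the component of $\xi$ orthogonal to
$\hbd$. For $t\ge0$,
\[
\|\xi_{\rm c}\|^2=(\e^{-itH}\xi_{\rm c},\e^{-itH}\xi)
\le\varepsilon\|\xi_{\rm c}\|+\|Q^*\e^{-itH}\xi_{\rm c}\|\,\|\xi\|.
\]
By the RAGE theorem \cite[Theorem XI.115]{rs79} in each fibre and dominated
convergence, the time average of the last term tends to zero. Hence
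$\|\xi_{\rm c}\|\le\varepsilon$.
\end{proof}

\subsection{Vertex estimates}

We fix two vectors. The first is an asymptotic vacuum
\begin{equation}\label{psi}
\psi\in\kk_+\cap\hfin,\qquad \psi=\one(\delta_0\le|P|\le1/\delta_0)\psi
\quad\text{for some }\delta_0>0 .
\end{equation}
Such vectors are dense in $\kk_+$. The second is a vector $\phi$ in the dense
subspace $\dd$ of $\hh_D$ spanned by
\[
b^*(f_1)\cdots b^*(f_m)(u\otimes\one_\ff),\qquad m\ge0,\quad
f_i\in C_0^\infty(D\setminus\{0\}),\quad \widehat u\in C_0^\infty(\RR^d).
\]

Let $\hh_n=L^2(\RR^{dn};\hh)$. Its elements are functions of the momenta
$k_1,\dots,k_n$ of $n$ extracted bosons, with values in the space $\hh$ of the
remainder. \emph{On $\hh_n$ the operators $H$, $P$, $N$ and $x$ refer to the
remainder.} More generally, an operator acts as the identity on all variables
which do not occur in its definition. Put
\[
\Psi_n(t)(k_1,\dots,k_n)=\Big(\prod_{j=1}^n\e^{it\omega(k_j)}b(k_j)\Big)
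\e^{-itH}\psi ,\qquad n\ge0,
\]
and define $\Phi_n(t)$ in the same way from $\phi$. These functions are
symmetric. The vertex is the bounded operator $V(t):\hh\to\hh_1$ given by
\[
(V(t)\xi)(k)=v(k)\,\e^{it\omega(k)-ik\cdot x}\xi .
\]
We write $V_j(t)$ when the new variable is $k_j$; the vector to which $V_j(t)$ is
applied then depends on the other variables. The pull-through formula
$[b(k),H]=\omega(k)b(k)+v(k)\e^{-ik\cdot x}$ gives
\begin{equation}\label{pull}
\frac{d}{dt}\,\e^{itH}\Psi_n(t)=-i\sum_{j=1}^n\e^{itH}V_j(t)\Psi_{n-1}(t),
\end{equation}
and likewise for $\Phi_n$. By \eqref{number},
\begin{equation}\label{moments}
\sup_t\big(\|(N+1)^r\Psi_n(t)\|+\|(N+1)^r\Phi_n(t)\|\big)<\infty
\qquad\text{for all }n,r.
\end{equation}

Below, constants $C$ may depend on the model and on $n$, $\psi$, $\phi$, but not
on times, scales, or the operators $A$ and $B$. In all our vectors the $k_j$ lie
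in $D$ and $P+\sum_jk_j$ is bounded. For given $n$ we can therefore fix $R$ such
that $|P|\le R$ on $\Psi_m(t)$, $\Phi_m(t)$, $V_j(t)\Psi_{m-1}(t)$ and
$V_j(t)\Phi_{m-1}(t)$ for all $m\le n$ and all $t$.

We will integrate \eqref{pull} up to time $+\infty$ for $\psi$, and down to time
$0$ for $\phi$. The boundary values are as follows.

\begin{lemma}\label{boundary}
Let $n\ge1$.
\begin{itemize}
\item[\rm(i)] For $f\in\test$ and $t\ge0$ we have
$\|\int\overline{f(k_1)}\Psi_n(t)\,dk_1\|\le C_f\langle t\rangle^{-1}$. In
particular, $\e^{itH}\Psi_n(t)\to0$ weakly as $t\to\infty$.
\item[\rm(ii)] $\Phi_n(0)$ is a finite sum of vectors
$f_1\otimes\dots\otimes f_n\otimes\xi$ with $f_j\in\test$ and $\xi\in\hh$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta=b(f_t)\e^{-itH}\psi$. Since $\psi$ is an asymptotic vacuum,
$\|\eta\|\le C\langle t\rangle^{-(d-3)/2}$. The norm in (i) is at most
$\|N^{(n-1)/2}\eta\|\le\|\eta\|^{1/2}\|N^{n-1}\eta\|^{1/2}$, and the last factor
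is bounded. Part (ii) follows from the commutation relations.
\end{proof}

Next we introduce angular momentum. The group $SO(d)$ acts on $\ff$ by second
quantized rotations $\Gamma(O)$. The Euclidean group acts on $\hh$ by the
translations $\e^{iy\cdot P}$ and the rotations
$\xi(x)\mapsto\Gamma(O)\xi(O^{-1}x)$. It acts on $\hh_n$ by moving the extracted
bosons as well, and the maps $b:\xi\mapsto b(\cdot)\xi$ and $V(t)$ intertwine
these actions.

A bounded operator $B$ on $\hh$ which commutes with the Euclidean group will be
called \emph{invariant}. Such an operator has fibres $B(q)$. After averaging over
$SO(d)$ we may assume that
\begin{equation}\label{cov}
B(Oq)=\Gamma(O)B(q)\Gamma(O)^*\qquad\text{for all }O\text{ and }q .
\end{equation}

For $L\ge1$ let $\Pi_L$ be the projection in $\ff$ onto the sum of all
irreducible representations of $SO(d)$ whose highest weight $\lambda$ has first
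entry $\lambda_1\le L$. It commutes with $x$, $P$ and $V(t)$. On its range the
generator of the rotations in any plane has norm at most $L$.

For $q\ne0$ and $\ell\ge1$ define $\chi_\ell(q)$ in the same way, with $\ell$ in
place of $L$ and the stabilizer $SO(d-1)$ of $q$ in place of $SO(d)$. Let
$\chi_\ell$ be the invariant operator with these fibres. It restricts the angular
momentum about the direction of motion. By \eqref{cov}, $B(q)$ commutes with the
stabilizer of $q$. Hence \emph{$\chi_\ell$ commutes with every invariant
operator}, in particular with $\e^{itH}$. The branching rule (Appendix
\ref{appb}) gives $\Pi_L\le\chi_L$. We put
\[
\bb_\ell=\{B\text{ invariant}\ :\ \|B\|\le1,\ B=\chi_\ell B\}.
\]
This set increases with $\ell$, and it is stable under adjoints and under
multiplication by invariant contractions.

\begin{proposition}\label{decay}
For every $n\ge1$ there is a constant $C$ such that
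\[
|(\Psi_n(t),B\,\Phi_n(s))|\le C\,T^{-1}
\]
whenever $s\ge0$, $T=t-s\ge1$ and $B\in\bb_{T^{1/6}}$.
\end{proposition}

The proof is given in Section \ref{sdecay}, and rests on the three lemmas below.
The first shows that next to a vertex the conserved cutoff $\chi_\ell$ can be
replaced by the stronger cutoff $\Pi_L$, with $L$ somewhat larger than $\ell$.

\begin{lemma}\label{recoil}
For $1\le\ell\le L$ and all $t$,
\[
\|\chi_\ell V(t)(\one-\Pi_L)\one(|P|\le R)\|\le C(\ell/L)^{24}.
\]
\end{lemma}

\begin{proof}
The vertex sends a vector $\xi\in\ff$ in the fibre $p$ to
$v(k)\e^{it\omega(k)}\xi$ in the fibre $p-k$. If $|p|\le R$ and $\Pi_L\xi=0$,
then
\[
\int v(k)^2\|\chi_\ell(p-k)\xi\|^2dk
\le C\int_{S^{d-1}}\|\chi_\ell(e)\xi\|^2de\le C(\ell/L)^{d-2}\|\xi\|^2
\]
by Lemma \ref{branch}. It remains to note that $(d-2)/2\ge24$.
\end{proof}

Let $A$ be a bounded operator on $\hh$ which commutes with translations. We call
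it \emph{$L$-regular} if $A(q)=0$ for $|q|>R$ and, along every great circle
$q(\vartheta)=\rho(e\cos\vartheta+e'\sin\vartheta)$ with $e,e'$ orthonormal,
\[
\|\partial_\vartheta^mA(q(\vartheta))\|\le CL^m,\qquad 0\le m\le24 .
\]
No regularity in $|q|$ is required. By \eqref{cov}, the operator
$\Pi_LB\Pi_L\one(|P|\le R)$ is $L$-regular for every invariant contraction $B$.

We also need to restrict the distance which the particle travels. Fix a real
radial function $\zeta\in C_0^\infty(\RR^d)$ which equals $1$ for $|y|\le1/2$ and
$0$ for $|y|\ge1$, and write
$\zeta(y)=\int\widehat\zeta(\kappa)\e^{i\kappa\cdot y}d\kappa$. For a bounded
operator $A:\hh_m\to\hh_{m'}$ and $r\ge1$ put
\[
[A]_r=\int\widehat\zeta(\kappa)\,\e^{i\kappa\cdot x/r}A\,
\e^{-i\kappa\cdot x/r}\,d\kappa .
\]
This multiplies the kernel of $A$ in the particle position by $\zeta((x-x')/r)$,
and $\|[A]_r\|\le C\|A\|$. If $A$ acts on $\hh$ and commutes with translations,
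then $[A]_r(q)=r^d\int\widehat\zeta(r(q-q'))A(q')\,dq'$, so that
\begin{equation}\label{band}
\|\partial_q^\alpha[A]_r(q)\|\le C_\alpha r^{|\alpha|}\|A\| .
\end{equation}
If $A$ is invariant, so is $[A]_r$.

The second lemma bounds the reabsorption of the emitted boson, and the absorption
of another boson far from the point of emission.

\begin{lemma}\label{osc}
Let $A$ be $L$-regular. For $t\ne s$, $\delta>0$ and $r\ge1$,
\begin{align}
\|V(t)^*AV(s)\one(|P|\ge\delta)\|&\le C\Big(\frac{L}{\delta|t-s|}\Big)^{24},
\label{return}\\
\|V_1(t)^*(A-[A]_r)V_2(s)\|&\le C(L/r)^{24}.\label{cross}
\end{align}
\end{lemma}

\begin{proof}
With $T=t-s$, the fibre of $V(t)^*AV(s)$ at $p$ is
\begin{equation}\label{fibre}
\int v(p-q)^2\,\e^{-iT\omega(p-q)}A(q)\,dq .
\end{equation}
It vanishes for $p$ outside a bounded set. Write
$q=\rho(e\cos\vartheta+e'\sin\vartheta)$ with $e=p/|p|$, and put
$z=\cos\vartheta$. Then
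\[
dq=\rho^{d-1}(1-z^2)^{(d-3)/2}d\rho\,dz\,de',\qquad
|p-q|^2=|p|^2+\rho^2-2|p|\rho z .
\]
Since $\partial_z=-(\sin\vartheta)^{-1}\partial_\vartheta$, we have
$\|\partial_z^mA\|\le CL^m(1-z^2)^{-m}$ for $m\le24$. The function $v$, and the
function $\omega$ near $\supp v$, are smooth in $|k|^2$, so their derivatives in
$z$ are bounded. At fixed $\rho$ and $e'$ we integrate by parts $24$ times in
$z$, using
\[
\e^{-iT\omega(p-q)}=\frac{\omega(p-q)}{iT|p|\rho}\,
\partial_z\e^{-iT\omega(p-q)} .
\]
After $m$ steps the integrand is bounded by
\[
C\Big(\frac{L}{|T||p|\rho}\Big)^m\rho^{d-1}(1-z^2)^{(d-3)/2-m}.
\]
The last exponent is positive for $m\le23$, so there are no boundary terms. For
$m=24$ it is at least $-1/2$, and the bound is integrable over $|z|<1$ and
$\rho\le R$. This proves \eqref{return}.

The operator $A$ is convolution with
$\check A(y)=(2\pi)^{-d}\int\e^{iq\cdot y}A(q)\,dq$. The same integration by
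parts, with $e=y/|y|$ and the phase $\rho|y|z$, gives
$\|\check A(y)\|\le C(L/|y|)^{24}$. Thus the kernel $\beta(x-x')$ of $A-[A]_r$
satisfies $\sup_y\|\beta(y)\|\le C(L/r)^{24}$. For vectors $\Psi(k_2,x)$ and
$\Phi(k_1,x')$ of compact support,
\[
(V_1(t)\Psi,(A-[A]_r)V_2(s)\Phi)=
\iint\big(\widetilde\Psi(x,x'),\beta(x-x')\widetilde\Phi(x,x')\big)_\ff\,dx\,dx',
\]
where
\begin{align*}
\widetilde\Psi(x,x')&=\int v(k)\e^{ik\cdot x'-is\omega(k)}\Psi(k,x)\,dk,\\
\widetilde\Phi(x,x')&=\int v(k)\e^{ik\cdot x-it\omega(k)}\Phi(k,x')\,dk .
\end{align*}
By Plancherel's theorem the norms of these functions in $L^2(dx\,dx';\ff)$ are at
most $(2\pi)^{d/2}\|v\|_\infty$ times $\|\Psi\|$ and $\|\Phi\|$, respectively.
The Cauchy--Schwarz inequality gives \eqref{cross}.
\end{proof}

The position at time $t$ of the $j$th extracted boson is
\[
Y_j(t)=\e^{it\omega(k_j)}(i\nabla_{k_j})\e^{-it\omega(k_j)} .
\]
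In the representation where $Y_j(t)$ is multiplication by $y_j$, the vertex
$V_j(\tau)$ multiplies by $w_{\tau-t}(y_j-x)$, where $w_\tau$ is the inverse
Fourier transform of $\e^{i\tau\omega}v$. The third lemma says that the paths of
two bosons do not meet in the past if both are absorbed later, and do not meet in
the future if both originate from $\phi$.

\begin{lemma}\label{pair}
Let $n\ge2$, $S\ge1$, $\tau\ge0$ and
$M=\one(|Y_1(t_1)-Y_2(t_2)|\le4S^{2/3})$. Then
\begin{align*}
\|M\Psi_n(\tau)\|&\le CS^{-4}\qquad\text{if }t_1,t_2\le\tau-S,\\
\|M\Phi_n(\tau)\|&\le CS^{-4}\qquad\text{if }t_1,t_2\ge\tau+S .
\end{align*}
\end{lemma}

\begin{proof}
Let first $n=2$. Integrating $|w_{\tau'-t_j}|^2$ over a ball of radius $4S^{2/3}$
and using \eqref{disp}, we get
\[
\|MV_j(\tau')\|\le CS^{d/3}\langle\tau'-t_j\rangle^{-(d-1)/2},\qquad j=1,2 .
\]
The projection $M$ commutes with $H$. In the first case we integrate \eqref{pull}
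over $[\tau,\infty)$, and there is no boundary term by Lemma \ref{boundary}(i).
In the second case we integrate over $[0,\tau]$, and
$\|M\Phi_2(0)\|\le CS^{d/3}S^{-(d-1)/2}$ by Lemma \ref{boundary}(ii) and
\eqref{disp}. So the vector $\eta=M\Psi_2(\tau)$, or $\eta=M\Phi_2(\tau)$,
satisfies
\[
\|\eta\|\le CS^{d/3-(d-3)/2}=CS^{3/2-d/6}\le CS^{-6}.
\]
For general $n$ the norm to be estimated is at most
\[
\|N^{(n-2)/2}\eta\|\le\|\eta\|^{2/3}\|N^{3(n-2)/2}\eta\|^{1/3}\le CS^{-4},
\]
by \eqref{moments}.
\end{proof}

\subsection{Asymptotic vacua}
\subsubsection{Loss of memory}\label{sdecay}

We prove Proposition \ref{decay} by induction. Throughout this subsection
$n\ge1$ is fixed, and \emph{we assume that the proposition holds with $n$
replaced by any $m$ with $1\le m<n$}. The assumption is used only through the
next lemma, which deals with the small momenta left out in \eqref{return}.

\begin{lemma}\label{small}
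Let $0\le m<n$, $0\le s\le t$ and $S\ge1$. If $B\in\bb_{S^{1/2}}$ and $B(q)=0$
for $|q|\ge S^{-1/3}$, then
\[
|(\Psi_m(t),B\,\Phi_m(s))|\le CS^{-25/6}.
\]
\end{lemma}

\begin{proof}
For $m=0$ the left-hand side is bounded, and by \eqref{psi} it vanishes as soon
as $S^{-1/3}<\delta_0$. Let $m\ge1$ and $u=S^{25/6}$. By \eqref{pull},
\[
\Psi_m(t)=\e^{iuH}\Psi_m(t+u)
+i\sum_{j=1}^m\int_0^u\e^{i\tau H}V_j(t+\tau)\Psi_{m-1}(t+\tau)\,d\tau .
\]
Since $S^{1/2}\le u^{1/6}$, the induction hypothesis applies to $\e^{-iuH}B$, and
the first term contributes at most $C/u$. Computing in fibres we see that
$\|\one(|P|<\delta)V(\tau)\|\le C\delta^{d/2}$. Hence the second term contributes
at most $CuS^{-d/6}\le CS^{-25/6}$.
\end{proof}

Now we treat a particle which stays near the point of emission until it absorbs
another boson.

\begin{lemma}\label{static}
Let $n\ge2$, $s\ge0$ and $T=t-s\ge1$. Let $A$ be an invariant contraction with
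$A=\Pi_{T^{1/3}}A\Pi_{T^{1/3}}$, and put $A_0=[A]_{T^{1/2}}$. Then
\[
|(V_1(t)\Psi_{n-1}(t),A_0V_2(s)\Phi_{n-1}(s))|\le CT^{-3}.
\]
\end{lemma}

\begin{proof}
Here $\Psi_{n-1}$ depends on $k_2,k_3,\dots,k_n$, and $\Phi_{n-1}$ depends on
$k_1,k_3,\dots,k_n$. Put $X=V_1(t)^*A_0V_2(s)$, so that
$X=\Pi_{T^{1/3}}X\Pi_{T^{1/3}}$. For $0\le u\le s$ let
\[
t'=t+u,\qquad s'=s-u,\qquad S=T+u=t-s'=t'-s,
\]
and
\[
F(u)=\big(\e^{iuH}\Psi_{n-1}(t'),\,X\e^{-iuH}\Phi_{n-1}(s')\big).
\]
We have to bound $F(0)$. In $F(s)$ the variable $k_1$ is carried by fixed
functions $f\in\test$, by Lemma \ref{boundary}(ii). The operator $V_1(t)^*$
turns such a function into multiplication by
$\int v(k)f(k)\e^{ik\cdot x-it\omega(k)}dk$. Hence
$|F(s)|\le Ct^{-(d-1)/2}\le CT^{-3}$, and it suffices to show that
\begin{equation}\label{fprime}
|F'(u)|\le CS^{-4}.
\end{equation}

By \eqref{pull}, $F'(u)$ is the sum, with coefficients $\pm i$, of the terms
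\begin{align*}
I_j&=\big(\e^{iuH}\Psi_{n-1}(t'),\,X\e^{-iuH}V_j(s')\Phi_{n-2}(s')\big),
&&j=1,3,\dots,n,\\
J_j&=\big(\e^{iuH}V_j(t')\Psi_{n-2}(t'),\,X\e^{-iuH}\Phi_{n-1}(s')\big),
&&j=2,3,\dots,n .
\end{align*}

\smallskip\noindent
\emph{Step 1: reduction of $I_j$ to a regular operator.}
We have $X\e^{-iuH}=X\e^{-iuH}\chi_{S^{1/3}}$. By Lemma \ref{recoil} with
$\ell=S^{1/3}$ and $L=S^{1/2}$, we may insert $\Pi_{S^{1/2}}$ next to $V_j(s')$
with an error $O(S^{-4})$. Thus
\[
I_j=\big(\e^{iuH}\Psi_{n-1}(t'),\,V_1(t)^*\,W\,V_j(s')\Phi_{n-2}(s')\big)
+O(S^{-4}),
\]
where
\[
W=A_0V_2(s)A_1,\qquad A_1=\Pi_{T^{1/3}}\e^{-iuH}\Pi_{S^{1/2}}\one(|P|\le R).
\]
Moving $\e^{-ik_2\cdot x}$ to the left, we obtain
\begin{equation}\label{W}
(W\xi)(k_2)=v(k_2)\e^{is\omega(k_2)-ik_2\cdot x}A^{k_2}\xi,\qquad
A^{k_2}(q)=A_0(q-k_2)A_1(q).
\end{equation}
The operator $A_1$ is $S^{1/2}$-regular. By \eqref{band} and $T\le S$, so is
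$A^{k_2}$, uniformly in $k_2$. The factor in front of $A^{k_2}$ in \eqref{W}
commutes with $V_1(t)^*$, and its modulus is square integrable in $k_2$. So we
can apply Lemma \ref{osc} to $A^{k_2}$ for each fixed $k_2$.

\smallskip\noindent
\emph{Step 2: the term $I_1$.}
Consider $Z=V_1(t)^*WV_1(s')$, which maps $\hh$ to functions of $k_2$. By
\eqref{return},
\[
\|Z\,\one(|P|\ge S^{-1/3})\|\le C\big(S^{1/2}/S^{2/3}\big)^{24}=CS^{-4}.
\]
For the remaining part we use
$\Psi_{n-1}(t')=\e^{it'\omega(k_2)}b(k_2)\Psi_{n-2}(t')$. By \eqref{moments} we
may insert $\one(N\le S^{1/3})$ in front of $\Psi_{n-2}(t')$ with an error
$O(S^{-4})$. What is left is $(\Psi_{n-2}(t'),B\,\Phi_{n-2}(s'))$, where
\[
B=\big(\e^{iuH}\e^{it'\omega}\,b\,\one(N\le S^{1/3})\big)^*\,
Z\,\one(|P|<S^{-1/3}).
\]
Each factor intertwines the actions of the Euclidean group, so $B$ is invariant.
Moreover, $\|B\|\le CS^{1/6}$ and $B=B\,\Pi_{S^{1/2}}$. Lemma \ref{small} with
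$m=n-2$ gives the bound $CS^{1/6}S^{-25/6}=CS^{-4}$.

\smallskip\noindent
\emph{Step 3: the terms $I_j$ with $j\ge3$.}
Let $r=S^{2/3}$. By \eqref{W} and \eqref{cross},
\[
\|V_1(t)^*(W-[W]_r)V_j(s')\|\le C\big(S^{1/2}/r\big)^{24}=CS^{-4}.
\]
To treat $[W]_r$ we diagonalize $Y_2(s)$ and $Y_j(s')$. The kernel of
$[W]_rV_j(s')$ from $x''$ to $(y_2,y_j,x)$ is then
\[
\zeta\Big(\frac{x-x''}{r}\Big)\int\check A_0(x-x')\,w_0(y_2-x')\,
\check A_1(x'-x'')\,w_0(y_j-x'')\,dx' .
\]
Since $w_0$ is a Schwartz function, restricting it to the ball of radius $r$
changes each of the two vertices, and hence the whole operator, by $O(S^{-4})$ in
norm. Also, $\check A_0$ is supported in the ball of radius $T^{1/2}\le r$. On
the support of the modified kernel each of the distances $|y_2-x'|$, $|x'-x|$,
$|x-x''|$ and $|x''-y_j|$ is therefore at most $r$. So the range of the modified
operator lies in the range of
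\[
M=\one(|Y_2(s)-Y_j(s')|\le4r).
\]
This projection commutes with $V_1(t)^*$ and $\e^{iuH}$. Hence
\[
|I_j|\le C\|M\Psi_{n-1}(t')\|+CS^{-4}\le CS^{-4}
\]
by Lemma \ref{pair}, because $s,s'\le t'-S$.

\smallskip\noindent
\emph{Step 4: the terms $J_j$.}
We have
\[
\overline{J_j}=\big(\e^{-iuH}\Phi_{n-1}(s'),\,
V_2(s)^*A_0^*V_1(t)\,\e^{iuH}V_j(t')\Psi_{n-2}(t')\big).
\]
This has the form of the terms just treated, with $\Psi$ and $\Phi$, the indices
$1$ and $2$, and the times $(t,t')$ and $(s,s')$ interchanged, and with $A^*$ and
$-u$ in place of $A$ and $u$. Step 1 is unchanged. Step 2 applies to $J_2$, since
$|s-t'|=S$ and the class of operators in Lemma \ref{small} is stable under
adjoints. For $j\ge3$, Step 3 leads to
\[
\|\one(|Y_1(t)-Y_j(t')|\le4r)\,\Phi_{n-1}(s')\|,
\]
which is $O(S^{-4})$ by the second bound of Lemma \ref{pair}, because
$t,t'\ge s'+S$. This proves \eqref{fprime}.
\end{proof}

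\begin{lemma}\label{two}
Let $s\ge0$, $T=t-s\ge1$ and $B\in\bb_{T^{1/6}}$. For $1\le i,j\le n$,
\[
|(V_i(t)\Psi_{n-1}(t),B\,V_j(s)\Phi_{n-1}(s))|\le CT^{-3}.
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{recoil} at both vertices, with $\ell=T^{1/6}$ and
$L=T^{1/3}$. With an error $O(T^{-4})$ this replaces $B$ by the
$T^{1/3}$-regular operator
\[
A=\Pi_{T^{1/3}}B\,\Pi_{T^{1/3}}\one(|P|\le R).
\]

If $i=j$, the expression becomes $(\Psi_{n-1}(t),B'\Phi_{n-1}(s))$ with
$B'=V(t)^*AV(s)$. This operator is invariant, $\|B'\|\le C$, and
$B'=\Pi_{T^{1/3}}B'$. Its part on $|P|\ge T^{-1/3}$ has norm $O(T^{-8})$ by
\eqref{return}. Its part on $|P|<T^{-1/3}$ contributes $O(T^{-25/6})$ by Lemma
\ref{small} with $m=n-1$ and $S=T$.

If $i\ne j$, we may take $i=1$ and $j=2$ by symmetry. Then $A-[A]_{T^{1/2}}$
contributes $O(T^{-4})$ by \eqref{cross}, and $[A]_{T^{1/2}}$ contributes
$O(T^{-3})$ by Lemma \ref{static}.
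\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
For $t'\ge t$ and $0\le s'\le s$ let
\[
G(t',s')=\big(\Psi_n(t'),\,\e^{-i(t'-t)H}B\,\e^{-i(s-s')H}\Phi_n(s')\big).
\]
The operator in the middle belongs to $\bb_{(t'-s')^{1/6}}$. By \eqref{pull} and
Lemma \ref{two},
\[
|\partial_{t'}\partial_{s'}G(t',s')|\le C(t'-s')^{-3}.
\]
By Lemma \ref{boundary} we have $|G(t,0)|\le C/t$, and $G(t',s')\to0$ as
$t'\to\infty$ for each $s'$. Therefore
\[
|G(t,s)|\le\frac Ct+C\int_t^\infty dt'\int_0^s\frac{ds'}{(t'-s')^{3}}
\le\frac CT .
\]
This completes the induction.
\end{proof}

\subsubsection{Localization of the boson cloud}

We now remove the auxiliary vector $\phi$ and show that the bosons in
$\e^{-itH}\psi$ stay close to the particle.

\begin{lemma}\label{average}
For all $n\ge1$ and $\ell\ge1$,
\[
\lim_{T\to\infty}\ \sup_{s\ge0}\Big\|\frac1T\int_s^{s+T}
\chi_\ell\,\e^{itH}\Psi_n(t)\,dt\Big\|=0 .
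\]
\end{lemma}

\begin{proof}
First we show that $\phi\in\dd$ can be chosen to make
$\varepsilon=\sup_t\|\Psi_n(t)-\Phi_n(t)\|$ arbitrarily small. By \eqref{number}
it suffices to make $\|(H+c)^n(\psi-\phi)\|$ small. On vectors in $\hh_D$ with
total momentum in a fixed ball, $(H+c)^n$ is bounded relative to a power of
$N+1$, because $K$ is polynomially bounded. So we can first replace $\psi$ by
$\one(N\le m)\psi$ with $m$ large. This vector is a norm limit of vectors in
$\dd$ with at most $m$ bosons and total momentum in a fixed ball, and on such
vectors $(H+c)^n$ is bounded.

Put $\Xi(t)=\chi_\ell\e^{itH}\Psi_n(t)$. For $s\ge0$ and $t-s\ge\ell^6$,
Proposition \ref{decay} with $B=\chi_\ell\e^{-i(t-s)H}$ gives
\[
|(\Xi(t),\Xi(s))|\le\varepsilon\sup_\tau\|\Psi_n(\tau)\|+\frac{C_\phi}{t-s}.
\]
Thus $(\Xi(t),\Xi(s))\to0$ as $t-s\to\infty$, uniformly in $s\ge0$. The claim
follows by expanding the square of the norm.
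\end{proof}

Write $b^n\xi=b(k_1)\cdots b(k_n)\xi\in\hh_n$ and $y_j=i\nabla_{k_j}$, and let
\[
E_\rho=\prod_{j=1}^n\one(|y_j-x|\ge\rho).
\]

\begin{lemma}\label{far}
For every $n\ge1$ and every compact operator $Q$ on $\ff$,
\[
\lim_{\rho\to\infty}\ \sup_{s\ge0}\|E_\rho\,Q\,b^n\e^{-isH}\psi\|=0 .
\]
\end{lemma}

\begin{proof}
The projection $E_\rho$ commutes with operators on $\ff$. By norm approximation
we may assume that $Q$ is a finite rank projection with $Q\le\Pi_\ell$ for some
$\ell$. Then $Q=Q\chi_\ell$. By \eqref{pull},
\begin{align*}
\e^{isH}\Psi_n(s)={}&\frac1T\int_s^{s+T}\e^{itH}\Psi_n(t)\,dt\\
&+i\sum_{j=1}^n\int_0^T\Big(1-\frac uT\Big)\e^{i(s+u)H}V_j(s+u)
\Psi_{n-1}(s+u)\,du .
\end{align*}
We apply $E_\rho Q\,\e^{-is(H+\sum_j\omega(k_j))}$ to both sides. By Lemma
\ref{average} the first term is small for large $T$, uniformly in $s$ and $\rho$.
The second is bounded by
\[
C\int_0^T\big\|\one(|y-x|\ge\rho)\,Q\,\e^{iuH}V(u)\one(|P|\le R)\big\|\,du .
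\]
It remains to show that the integrand tends to zero as $\rho\to\infty$, for each
fixed $u$.

The unitary $\e^{ik\cdot x}$ on $\hh_1$ transforms $y-x$ into $i\nabla_k$. The
operator $\e^{ik\cdot x}Q\e^{iuH}V(u)$ commutes with $P$, and its fibre at $p$ is
\[
\ff\ni\xi\mapsto v(k)\,\e^{iu\omega(k)}Q\,\e^{iuH(p-k)}\xi\in L^2(\RR^d;\ff).
\]
The operators $H(q)$ depend continuously on $q$ on a common core, so
$\e^{-iuH(q)}$ is strongly continuous in $q$. Since $Q$ has finite rank, the
fibres above are Hilbert--Schmidt operators which are norm continuous in $p$. As
$\one(|i\nabla_k|\ge\rho)\to0$ strongly, its product with them tends to zero in
norm, uniformly in $|p|\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$ be as in \eqref{psi}. Let $\psi_s^{(m)}(x,z_1,\dots,z_m)$ be the
$m$-boson component of $\e^{-isH}\psi$, written in terms of the positions $z_j$
of the bosons relative to the particle. For $1\le n\le m$ and $\sigma>0$ the
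operator
\[
Q=\one(N=m-n)\,\Gamma\big(\one(|z|<\sigma)\big)\,\Gamma\big(\one(k\in D)\big)
\]
on $\ff$ is compact. Since $\psi\in\hh_D$, Lemma \ref{far} shows that the
integral of $|\psi_s^{(m)}|^2$ over the set
\[
\{|z_1|,\dots,|z_n|\ge\rho,\quad |z_{n+1}|,\dots,|z_m|<\sigma\}
\]
tends to zero as $\rho\to\infty$, uniformly in $s\ge0$. By symmetry the same is
true for the set $U(\sigma,\rho)$ of configurations in which some $|z_j|$ is at
least $\rho$ and no $|z_j|$ lies in $[\sigma,\rho)$.

Given $\varepsilon>0$, choose successively $1=\rho_0<\rho_1<\dots<\rho_m$ such
that the integral over each $U(\rho_{i-1},\rho_i)$ is at most $\varepsilon/m$ for
all $s\ge0$. If one boson has $|z_j|\ge\rho_m$, the other $m-1$ bosons cannot
occupy all $m$ intervals $[\rho_{i-1},\rho_i)$. The configuration then lies in
one of the sets $U(\rho_{i-1},\rho_i)$. Hence
\[
\sup_{s\ge0}\int_{\max_j|z_j|\ge\rho_m}|\psi_s^{(m)}|^2\,dx\,dz\le\varepsilon .
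\]
Together with \eqref{moments}, this shows that
$\sup_{s\ge0}\|(\one-Q)\e^{-isH}\psi\|$ is arbitrarily small for the compact
operator
\[
Q=\one(N\le m_0)\,\Gamma\big(\one(|z|<\rho)\big)\,\Gamma\big(\one(k\in D)\big),
\]
if first $m_0$ and then $\rho$ are taken large. By Lemma \ref{tight}(ii),
$\psi\in\hbd$.

The vectors \eqref{psi} are dense in $\kk_+$, so $\kk_+=\hbd$. Complex
conjugation in the position representation commutes with $H$, reverses $P$, and
exchanges $\kk_+$ with $\kk_-$. It preserves $\hbd$, and so $\kk_-=\hbd$ as well.
The remaining statements follow from Proposition \ref{standard}.
\end{proof}

\section{Spectrum at fixed total momentum}

We now use Theorem \ref{main} to determine the nature of the continuous spectrum
of $H(q)$. Once more, rotation invariance takes the place of information on the
mass shells.

\begin{lemma}\label{ac}
The joint spectral measure of $(P+k,\,H+\omega(k))$ on $\hh_1$ is absolutely
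continuous with respect to Lebesgue measure on $\RR^{d+1}$.
\end{lemma}

\begin{proof}
Let $Z\subset\RR^{d+1}$ be a Borel null set and let $\rho>0$. The operators
$H(\rho e)$, $e\in S^{d-1}$, are unitarily equivalent. Let $\sigma_\rho$ be a
finite measure with the same null sets as their spectral measures. For each
$E\in\RR$ the map
\[
S^{d-1}\times\RR^d\ni(e,k)\mapsto(\rho e+k,\,E+\omega(k))
\]
is a submersion wherever $k$ is not parallel to $e$. So the preimage of $Z$ is a
null set. By Fubini's theorem, for almost every $(e,k)$ the set
$\{E:(\rho e+k,E+\omega(k))\in Z\}$ is $\sigma_\rho$-null. Hence the spectral
projection of $Z$ vanishes in almost every fibre $(q,k)$.
\end{proof}

\begin{corollary}\label{nosc}
For almost every $q\in\RR^d$ the operator $H(q)$ has no singular continuous
spectrum.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $\hbd^\perp$ is the image under $\Omega_+$ of the sectors
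with at least one asymptotic boson. A convolution with an absolutely continuous
measure is absolutely continuous. So by Lemma \ref{ac} the joint spectral measure
of $(P,H)$ in any vector $\xi\in\hbd^\perp$ is absolutely continuous. By
uniqueness of disintegration, the spectral measure of $H(q)$ in the fibre vector
$\xi(q)$ is absolutely continuous for almost every $q$. We apply this to a
countable dense set of vectors $\xi\in\hbd^\perp$. Their fibres are total in
$\ff_{\rm pp}(H(q))^\perp$ for almost every $q$.
\end{proof}

\appendix
\section{Asymptotic fields and number bounds}\label{appa}

Here we prove Proposition \ref{standard}, following \cite{hk68,dg99}. We work in
the representation of Section 2, in which the operators $a^\sharp(f_t)$ of
\eqref{asym} read $b^\sharp(f_t)$.

\medskip\noindent
\emph{Existence.} The pull-through formula gives
\[
\frac d{dt}\,\e^{itH}b(f_t)\e^{-itH}
=-i\,\e^{itH}\Big(\int\overline{f(k)}v(k)\e^{it\omega(k)-ik\cdot x}dk\Big)
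\e^{-itH}.
\]
By \eqref{disp} the limits \eqref{asym} exist, with the stated rate. They inherit
the bound $\|a^\sharp_\pm(f)(H+c)^{-1/2}\|\le C\|(1+\omega^{-1/2})f\|$, the
canonical commutation relations in the sense of forms, and the covariance
\[
\e^{iy\cdot P-itH}a_\pm^\sharp(f)=a_\pm^\sharp(\e^{iy\cdot k-it\omega}f)\,
\e^{iy\cdot P-itH}.
\]
By covariance, $a_\pm(f)$ lowers and $a^*_\pm(f)$ raises the energy by an amount
in $\omega(\supp f)$. Hence these operators preserve $\hfin$, the spaces
$\kk_\pm$ reduce $P$ and $H$, and $\Omega_\pm$ is an isometry with the stated
intertwining property.

\medskip\noindent
\emph{Surjectivity.} We have $\hh\cong\hh_D\otimes\ff'$, where $\ff'$ is the Fock
space of the modes $b(k)$ with $k\notin D$. These modes are free, and
$a^\sharp_\pm(f)=b^\sharp(f)$ when $f$ vanishes on $D$. So $\kk_\pm\subset\hh_D$,
and it suffices to show that the vectors $a_\pm^*(f_1)\cdots a_\pm^*(f_n)\xi$,
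with $\xi\in\kk_\pm\cap\hfin$ and $\supp f_j\subset D$, are total in $\hh_D$.
Their orthogonal complement in $\hh_D$ reduces $H$, and its intersection with
$\hfin$ is invariant under the $a_\pm(f)$ with $\supp f\subset D$. Each of these
lowers the energy by at least $\inf_D\omega>0$, and $H$ is bounded below. If the
complement were not zero, it would thus contain a non-zero vector of $\kk_\pm$,
which is impossible.

\medskip\noindent
\emph{Bound states are vacua.} Let $\xi\in\hbd\cap\hfin$ and
$\eta=a_\pm(f)\xi$. Then
\[
\|\eta\|^2=\lim_{t\to\pm\infty}\big(b^*(f_t)\e^{-itH}\eta,\ \e^{-itH}\xi\big),
\]
and the first vector in the scalar product is bounded in $t$. By Lemma
\ref{tight}(i) we may, with an arbitrarily small error, insert in front of
$\e^{-itH}\xi$ a finite rank projection $Q$ whose range is spanned by vectors
$a^*(h_1)\cdots a^*(h_m)\one_\ff$ with $h_j\in\test$. By \eqref{disp},
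$\|b(f_t)Q\|\to0$. Hence $\eta=0$.

\medskip\noindent
\emph{Number bounds.} On $\hh_D$ we have $N+1\le C(H+c)$ as forms. Let
$F=\min(N+1,m)^{r/2}$. Then
\[
(F\xi,(H+c)F\xi)={\rm Re}\,(F\xi,F(H+c)\xi)-\tfrac12(\xi,[F,[F,H]]\xi).
\]
Only $a(v)+a^*(v)$ contributes to the double commutator, which is therefore
bounded as a form by $C(N+1)^r$, uniformly in $m$. Letting $m\to\infty$ we get
\[
\|(N+1)^{(r+1)/2}\xi\|\le C\|(N+1)^{r/2}\xi\|+C\|(N+1)^{r/2}(H+c)\xi\| ,
\]
and \eqref{number} follows by induction on $r$.

\section{Restriction from \texorpdfstring{$SO(d)$ to $SO(d-1)$}{SO(d) to SO(d-1)}}
\label{appb}

We use two classical facts \cite[Sections 7.1 and 8.1]{gw09}. The first is the
branching rule. The irreducible representation of $SO(d)$ with highest weight
$\lambda$ restricts to $SO(d-1)$ as the sum, without multiplicities, of the
representations whose highest weights $\mu$ are the integer sequences with
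\[
\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots,
\]
where the last member of the chain is taken in absolute value.

The second is Weyl's dimension formula. With $l_i=\mu_i+(d-1)/2-i$, the dimension
of the representation $\mu$ is a constant times $\prod_{i<j}(l_i^2-l_j^2)$,
multiplied by $\prod_il_i$ if $d-1$ is odd. In both cases
\begin{equation}\label{weyl}
\dim\mu=\gamma\prod_{j=1}^{d-3}(\mu_1+c_j),\qquad |c_j|\le\mu_2+d,
\end{equation}
where $\gamma>0$ and the $c_j$ do not depend on $\mu_1$.

\begin{lemma}\label{branch}
Let $1\le\ell\le L$, and let $de$ be the normalized measure on $S^{d-1}$. If
$\xi\in\ff$ and $\Pi_L\xi=0$, then
\[
\int_{S^{d-1}}\|\chi_\ell(e)\xi\|^2\,de\le C_d\,(\ell/L)^{d-2}\|\xi\|^2 .
\]
\end{lemma}

\begin{proof}
The operator $\int\chi_\ell(e)\,de$ preserves each irreducible subspace of $\ff$
and commutes with $SO(d)$. By Schur's lemma it is a scalar on such a subspace.
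Taking traces, we find that for highest weight $\lambda$ this scalar is
\[
\theta=\sum_{\mu:\,\mu_1\le\ell}\dim\mu\ \Big/\ \sum_\mu\dim\mu ,
\]
with $\mu$ as in the branching rule. We have to bound $\theta$ when
$\lambda_1>L$. We may assume that $\lambda_2\le\ell$, since otherwise $\theta=0$,
and that $L\ge4(\ell+d)$, since otherwise the claim is trivial.

Fix $\mu_2,\mu_3,\dots$. Then $\mu_1$ runs through all integers in
$[\lambda_2,\lambda_1]$, and $|c_j|\le\ell+d$ in \eqref{weyl}. At most $2\ell$ of
these integers satisfy $\mu_1\le\ell$, and for them
$\dim\mu\le\gamma(2\ell+d)^{d-3}$. At least $L/4$ of them lie in $[L/2,L]$, and
for them $\dim\mu\ge\gamma(L/4)^{d-3}$. Summing over $\mu_2,\mu_3,\dots$ gives
$\theta\le C_d(\ell/L)^{d-2}$.
\end{proof}

\end{document}
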